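\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Explicit functions without influential coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kahn and Kalai used random formulas to refute two conjectures, due to
Chor and to Kalai, on the influence of large coalitions.  We show that
a conjunction of threshold functions on disjoint blocks refutes both.
The examples are explicit and increasing, and their analysis needs only
a binomial tail bound and the pigeonhole principle.
\end{abstract}

\section{Introduction}

Throughout, $f$ maps $\{0,1\}^n$ to $\{0,1\}$, and $\mu(f)$ is the
probability that $f(x)=1$ for a uniformly random $x$.  For a
\emph{coalition} $S\subseteq[n]=\{1,\ldots,n\}$, put
\[
J_S^+(f)=\Pr\nolimits_x\bigl(f(y)=1
\mbox{ for some $y$ that agrees with $x$ outside $S$}\bigr).
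\]
The \emph{influence of $S$ toward one}, in the sense of Ben-Or and
Linial \cite{BL}, is $I_S^+(f)=J_S^+(f)-\mu(f)$.  In particular, an upper
bound on $J_S^+(f)$ is also one on $I_S^+(f)$.

When $\mu(f)=1/2$, the theorem of Kahn, Kalai and Linial \cite{KKL}
provides a coalition of any prescribed linear size for which
$1-J_S^+(f)$ is polynomially small.  Chor conjectured in 1989 that this
error could be made exponentially small.  Kahn and Kalai
\cite[Theorem 1.1]{KK} disproved the conjecture by establishing the
following statement.  (The word ``increasing'' is not in their version.)

\begin{thm}\label{T1}
Fix $\alpha\in(0,1)$ and $\delta\in(0,1/2]$.  There is a $C$ such that,
for all large $n$, some increasing $f$ has $\mu(f)=\alpha$ and
\[
J_S^+(f)<1-n^{-C}\qquad\mbox{whenever } |S|\le(1/2-\delta)n.
\]
\end{thm}

\noindent
Here $\mu(f)=\alpha$ is subject to the unavoidable rounding: it means
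$|f^{-1}(1)|=\lfloor\alpha2^n\rfloor$.

The second conjecture, Kalai's, was that for a small enough
$\varepsilon>0$, the assumption $\mu(f)>(1-\varepsilon)^n$ already
yields a coalition of size $0.1n$, say, with $J_S^+(f)=1-o(1)$.
This too is refuted in \cite{KK}.  We prove a somewhat stronger form of
that result.

\begin{thm}\label{T2}
Fix $\alpha\in(0,1)$ and $\delta\in(0,1/2]$.  There is a $c>0$ such that,
for all large $n$, some increasing $f$ has $\mu(f)>\exp[-n^{1-c}]$ and
\[
J_S^+(f)<\exp[-n^\alpha]\qquad\mbox{whenever } |S|\le(1/2-\delta)n.
\]
\end{thm}

\noindent
For fixed $\varepsilon\in(0,1)$ and large $n$ we have
$\exp[-n^{1-c}]>(1-\varepsilon)^n$.  So Theorem~\ref{T2} contains both
\cite[Theorem 1.2]{KK} and the strengthening announced just after it.
Those statements concern some $\alpha>0$, while here any $\alpha<1$
is allowed.

The results of \cite{KK} were later incorporated in work of Bourgain,
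Kahn and Kalai \cite{BKK,BKK2}.  The proofs in \cite{KK,BKK}, which are
the only earlier ones we know, use a conjunction of random clauses and
were inspired by Ajtai and Linial \cite{AL}.  They estimate $\mu(f)$ by
the second moment method and show that every coalition misses many
clauses.  For the second theorem they then need a chain of five claims,
which controls how the set of satisfying assignments shrinks as clauses
are added.

Our example needs none of these steps.  Cut the variables into blocks of
size $k$, and let $f=1$ when every block has more than $(1-\delta)k/2$
ones.  A random block falls short with probability exponentially small
in $k$, so $\mu(f)$ is large.  But a coalition of size $(1/2-\delta)n$
holds too few variables in many of the blocks to meet the quota alone,
and it loses if the other variables in one such block are all zero.
The two theorems correspond to two choices of $k$, both of order
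$\log n$.  The proofs are in Section~\ref{Ex} and do not depend on
Section~\ref{Back}.

\section{Background and perspective}\label{Back}

\subsubsection*{Influence}

The main theorem of \cite{KKL} says that if $\mu(f)=t$, then for some
$i$, flipping $x_i$ changes $f(x)$ with probability
$\Omega(t(1-t)\log n/n)$.  Applying this repeatedly gives, for fixed
$a,t\in(0,1)$, a set $S$ with $|S|\le an$ and $J_S^+(f)\ge1-n^{-c}$,
where $c=c(a,t)>0$.  By Theorem~\ref{T1}, when $a<1/2$ only the
exponent in this bound can be improved.

\subsubsection*{Tribes}

The use of disjoint blocks of logarithmic size comes from the tribes
function of Ben-Or and Linial \cite{BL}.  Its dual asks for at least one
1 in each block, and a coalition defeats it by taking one variable from
every block.  Kahn and Kalai prevent this by using many overlapping
clauses.  We keep the blocks disjoint and raise the quota from one to
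nearly half the block, so that different blocks remain independent.

It is observed in \cite{KK} that increasing examples must exist, since
any example can be monotonized, but that the outcome of this operation
on the random formulas is hard to describe.  The present examples are
increasing by definition.

\subsubsection*{Trace}

If $T=[n]\setminus S$, then $2^{|T|}J_S^+(f)$ is the size of the
projection, or \emph{trace}, of $f^{-1}(1)$ on the coordinates in $T$.
By the Sauer--Shelah theorem \cite{Sa,Sh}, a subset of the cube with
more than $\sum_{i<r}\binom ni$ points has a full trace on some $r$
coordinates.  Hence for even $n$ and $\mu(f)=1/2$, some $S$ of size
$n/2$ has $J_S^+(f)=1$, and Theorem~\ref{T1} does not extend to
$\delta=0$.

Hamming balls are extremal for the Sauer--Shelah theorem, but
Bollob\'as and Radcliffe \cite{BR} showed that they need not minimize
partial traces.  For our functions, $f^{-1}(1)$ is a \emph{product} of
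Hamming balls.  Such products have appeared in trace problems before,
in a very different range: Frankl's largest family with no trace of size
7 on three coordinates \cite{Fr} is a product of two balls of radius one.

\subsubsection*{A problem}

Kahn and Kalai ask how large $\mu(f)$ can be when all coalitions of size
$(1/2-\delta)n$ have small influence toward one, and in particular
whether $\mu(f)>n^{-\beta}$ is possible for some fixed $\beta$.
It is shown in \cite{BKK} that, for each $\beta$, this fails once
$\delta$ is small enough in terms of $\beta$.  Our examples do not
settle the question.

\section{Examples}\label{Ex}

Fix $\delta\in(0,1/2]$.  Given an integer $k$ with $1\le k\le n$, set
\[
m=\lfloor n/k\rfloor,\qquad \theta=(1-\delta)k/2,
\]
and let the \emph{blocks} $B_1,\ldots,B_m$ be disjoint $k$-subsets of
$[n]$.  Define an increasing function $f_k$ by
\[
f_k(x)=1\quad\Longleftrightarrow\quad
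\sum_{j\in B_i}x_j>\theta\ \mbox{ for every } i\in[m].
\]

\begin{lemma}\label{L}
We have
\begin{equation}\label{mu}
\mu(f_k)\ge\exp\bigl[-2(n/k)\,e^{-\delta^2k/2}\bigr]
\end{equation}
and, for every $S\subseteq[n]$ with $|S|\le(1/2-\delta)n$,
\begin{equation}\label{J}
J_S^+(f_k)\le(1-2^{-k})^{\lfloor\delta n/k\rfloor}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the probability that a given block has at most $\theta$ ones.
Equivalently, $p=\Pr(Y\ge\delta k)$, where $Y$ is a sum of $k$
independent uniform signs.  Symmetry gives $p\le1/2$, and the usual
Chernoff bound gives
\[
p\le e^{-\delta^2k}\,{\sf E}\,e^{\delta Y}
=e^{-\delta^2k}(\cosh\delta)^k\le e^{-\delta^2k/2}.
\]
The blocks are disjoint, so $\mu(f_k)=(1-p)^m\ge e^{-2pm}$, which
implies \eqref{mu}.

For \eqref{J}, call a block $B$ \emph{light} if $|B\cap S|\le\theta$.
The number of blocks that are not light is at most
\[
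\frac{|S|}{\theta}\le\frac{1-2\delta}{1-\delta}\cdot\frac nk
\le(1-\delta)\frac nk .
\]
Since $m>n/k-1$, there are more than $\delta n/k-1$ light blocks, and
hence at least $\lfloor\delta n/k\rfloor$.

Suppose $B$ is light and $x$ vanishes on $B\setminus S$.  Then every $y$
agreeing with $x$ outside $S$ has at most $\theta$ ones in $B$, so
$f_k(y)=0$.  The events ``$x$ vanishes on $B\setminus S$'' are
independent for different blocks, and each has probability at least
$2^{-k}$.  As $J_S^+(f_k)$ is at most the probability that no light
block has this property, \eqref{J} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $C=2/\delta^2$ and $k=\lceil C\ln n\rceil$, with $n$ large.
Then $e^{-\delta^2k/2}\le1/n$, so \eqref{mu} gives
$\mu(f_k)\ge e^{-2/k}>\alpha$.  Also $\delta n/k\ge1$ and
$2^k\le2n^{C\ln2}<n^C$, so \eqref{J} gives
\[
J_S^+(f_k)\le1-2^{-k}<1-n^{-C}.
\]
To obtain $f$, delete minimal elements from $f_k^{-1}(1)$, one at a time,
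until $\lfloor\alpha2^n\rfloor$ points remain.  Each deletion keeps the
function increasing and cannot raise any $J_S^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $c=(1-\alpha)\delta^2/2$, $k=\lceil(1-\alpha)\ln n\rceil$ and
$f=f_k$, with $n$ large.  Then $e^{-\delta^2k/2}\le n^{-c}$ and $k>2$,
so \eqref{mu} gives $\mu(f)>\exp[-n^{1-c}]$.  Since $\ln2<1$,
\[
2^{-k}\lfloor\delta n/k\rfloor
=\Omega\bigl(n^{1-(1-\alpha)\ln2}/\ln n\bigr)=\omega(n^\alpha),
\]
so \eqref{J} gives
$J_S^+(f)\le\exp\bigl[-2^{-k}\lfloor\delta n/k\rfloor\bigr]
<\exp[-n^\alpha]$.
\end{proof}

\noindent
\emph{Remarks.}
1. If we ask only for $\mu(f)>(1-\varepsilon)^n$, as in Kalai's
conjecture, then blocks of constant size suffice and give more.
Fix $k$ with $2^{-1/k}>1-\varepsilon$.  Since $p\le1/2$, we have
$\mu(f_k)\ge2^{-n/k}>(1-\varepsilon)^n$, while \eqref{J} gives
$J_S^+(f_k)\le\exp[-\Omega(n)]$.

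\medskip\noindent
2. Theorem~\ref{T1} does not specify $C$, here or in \cite{KK}.  The
proof above gives $C=2/\delta^2$, whereas the one in \cite{KK} allows any
$C>1/\log_2(1+2\delta)$, for instance $C=1/\delta$.  At the price of
explicitness, these values also have a short proof.  It uses the random
clauses of \cite{KK}, without negations and with a union bound in place
of the second moment.

Given such a $C$, choose $k$ with $n^C/2\le2^k<n^C$, and let
$M=\lfloor(1-\alpha)2^k\rfloor$.  Take independent uniform $k$-subsets
$K_1,\ldots,K_M$ of $[n]$, and put
$g=\bigwedge_{i}\bigvee_{j\in K_i}x_j$.  Whatever the outcome,
$\mu(g)\ge1-M2^{-k}\ge\alpha$.  A given $S$ with $|S|\le(1/2-\delta)n$
is disjoint from $K_i$ with probability at least
\[
q=(1/2+\delta-k/n)^k=(1-o(1))(1/2+\delta)^k,
\]
and $Mq=\Theta((1+2\delta)^k)=\omega(n)$.  So the probability that some
such $S$ meets all the $K_i$ is at most $2^ne^{-Mq}<1$.  Fix an outcome
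for which this does not happen.  Then each such $S$ misses some $K_i$,
whence $J_S^+(g)\le1-2^{-k}<1-n^{-C}$.  Finally, delete minimal elements
of $g^{-1}(1)$ as before.

\end{document}
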